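\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Splitting schemes for nonsmooth payoffs]{Optimal rates for nonsmooth payoffs in general HJM models by splitting schemes}
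\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that splitting schemes for HJM equations, and for general stochastic partial differential equations with finite-dimensional noise, attain their full formal order on uniform grids for H\"older continuous payoffs of exponential growth. No ellipticity, H\"ormander or UFG condition is imposed. For Lipschitz payoffs such as caplets and swaptions, order $s$ is reached under the spatial regularity previously used for payoffs with $2s+2$ derivatives. For smooth data the error has a complete asymptotic expansion, so that extrapolation yields any order. Counterexamples show that H\"older continuity cannot be weakened and that the placement of the drift in the scheme matters.
\end{abstract}
\maketitle

\section{Introduction}

The Heath--Jarrow--Morton (HJM) equation \cite{HJM,Filipovic} describes the motion of the forward rate curve by a stochastic partial differential equation (SPDE). Option prices in such a model are usually computed by simulation. Splitting schemes are attractive for this purpose, because each substep is the flow of a single vector field. D\"orsek and Teichmann \cite[Section~3]{DT} proved that a splitting scheme of formal order $s$ has weak error $\mathcal O(n^{-s})$ after $n$ steps, provided that the payoff has $2s+2$ derivatives and the initial curve has $s+1$ degrees of spatial regularity. Two obstacles separate this theorem from the prices that are computed in practice.

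\subsection{Smoothness of the payoff}
Caplets and swaptions have kinks. They are locally Lipschitz continuous, and they grow exponentially in the curve and in the integrated short rate. For these payoffs, \cite{DT} obtains convergence without a rate, after a truncation of the money market account.

\subsection{Degeneracy of the noise}
The usual remedy is to let the noise smooth the payoff. This has required ellipticity, H\"ormander's condition, or the UFG condition that finitely many Lie brackets of the vector fields generate all others. A generic curve driven by finitely many Brownian motions has none of these properties. Without them order can really be lost: in an example of Davie, the Euler scheme has only order $1/2$ in the Wasserstein distance, see \cite[Section~1]{FL}.

\bigskip

Our first goal is to remove both obstacles. Let $A$ be the linear part of the equation, $P_t$ its Markov semigroup and $Q_h$ a splitting scheme of formal order $s$. Theorem~\ref{thm:main} shows that
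\begin{equation}\label{eq:intro}
 \lvert P_Tf(x)-Q_{T/n}^nf(x)\rvert\le Cn^{-s}
\end{equation}
for every $\alpha$-H\"older payoff $f$ of exponential growth, whenever $x$ and the values of the vector fields lie in $\dom A^\ell$ with $\alpha(\ell+\frac12)>s+1$. For Lipschitz payoffs we may take $\ell=s+1$, as in \cite{DT}. If the data lie in every $\dom A^\ell$, Theorem~\ref{thm:expansion} expands the error to all orders in $1/n$.

Our second goal is to find the limits of \eqref{eq:intro}. No modulus of continuity weaker than all H\"older moduli allows any polynomial rate, and $\alpha\ell\ge s$ is necessary. Moreover, $A$ and the nonlinear drift have to be kept together. They may be split from each other inside a drift step, but the second order schemes as arranged in \cite{DT} can drop to order one for a Lipschitz payoff. A simple rearrangement restores order two.

The proof does not use any smoothing property of the SPDE. On a short interval the solution is close to a function of finitely many iterated integrals of the noise. These form a hypoelliptic diffusion on a nilpotent group, whatever the vector fields are, and on this group the scheme converges in total variation. Combining the two facts on all dyadic time scales gives \eqref{eq:intro} without loss.

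We now place these results in the literature. Weak rates for HJM and related equations with smooth payoffs are proved in \cite{BayerTeichmann,BSTZ,DT,DTV,KT}. For nonsmooth payoffs in finite dimensions, the Euler scheme was treated under H\"ormander's condition in \cite{BallyTalay}, and higher order schemes under the UFG condition in \cite{Kusuoka01,LV,DTV}. The closest results are those of Kusuoka \cite{Kusuoka13}, Bally and Rey \cite{BR} and Rey \cite{Rey}. They cover schemes such as that of Ninomiya and Victoir \cite{NV} under the UFG, ellipticity and weak H\"ormander conditions respectively, and under these conditions they admit even measurable payoffs. For arbitrary vector fields, Flint and Lyons \cite{FL}, building on Davie \cite{Davie}, obtain order $1-\varepsilon$ for a different scheme in a pathwise Wasserstein distance. We share with them the idea of comparing the driving signals instead of the solutions. Our dyadic argument is modelled on the sewing lemma \cite{Gubinelli,FdLP}. As far as we know, \eqref{eq:intro} with $s=2$ is new even for equations on $\R^N$ with $\mathrm C_b^\infty$ coefficients.

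\section{Weighted H\"older spaces and analysis of stochastic partial differential equations}
\label{sec:spde}

\subsection{The setting}
Fix $T>0$ and an integer $\ell\ge1$. We assume the following.
\begin{enumerate}
\item $A$ generates a strongly continuous semigroup $(S_t)_{t\ge0}$ on a real separable Hilbert space $(H_0,\norm{\cdot}_0)$. We put $\kappa:=\sup_{t\le T}\norm{S_t}$.
\item $H_i:=\dom A^i$ carries the norm given by $\norm x_i^2:=\sum_{k\le i}\norm{A^kx}_0^2$.
\item $V_0,\dots,V_d\in\mathrm C_b^\infty(H_0;H_\ell)$, that is, these maps and all their Fr\'echet derivatives are bounded.
\end{enumerate}
This contains the setting of \cite{DT}, whose spaces embed continuously into ours. No compactness is needed. With a $d$-dimensional Brownian motion $W$, consider the mild solution of
\begin{equation}\label{eq:spde}
 \dd x_t=(Ax_t+V_0(x_t))\,\dd t+\sum_{j=1}^dV_j(x_t)\circ\dd W^j_t,\qquad x_0=x,
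\end{equation}
and set $P_tf(x):=\E[f(x_t)]$.

\begin{definition}
For $\alpha\in(0,1]$ and $\beta\ge0$, the space $\Lip^\alpha_\beta(H_0)$ consists of all $f\colon H_0\to\R$ for which
\[
 \norm f_{\alpha,\beta}:=\sup_x\frac{\lvert f(x)\rvert}{e^{\beta\norm x_0}}
 +\sup_{x\ne x'}\frac{\lvert f(x)-f(x')\rvert}{\norm{x-x'}_0^\alpha\,(e^{\beta\norm x_0}+e^{\beta\norm{x'}_0})}
\]
is finite. On $H_\ell$ we use the weights $\psi_{\beta,p}(x):=e^{\beta\norm x_0}(1+\norm x_\ell)^p$.
\end{definition}

The constants $C$, $p$ and $\beta'$ may change from line to line. They never depend on the payoff, the initial value or the step size. Until the end of Section~\ref{sec:rate}, $\beta'$ is $\beta$ times a power of $\kappa$.

\subsection{Switched equations}
As in \cite{GK}, we treat \eqref{eq:spde} and its splittings together by switching the vector fields on and off. A \emph{schedule} is a deterministic, piecewise constant map $\chi\colon[0,\bar t]\to\{0,1\}^{d+1}$ such that $\bar t\le(d+1)T$ and the clock $\theta(t):=\int_0^t\chi_0(u)\,\dd u$ stays in $[0,T]$. It has \emph{duration} $\tau$ if $\int_0^{\bar t}\chi_j=\tau$ for all $j$ and $\bar t\le(d+1)\tau$. Durations add under concatenation. Put $U_0(x):=Ax+V_0(x)$, $U_j:=V_j$ for $j\ge1$, and $W^0_t:=t$. The \emph{switched equation} is
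\begin{equation}\label{eq:switched}
 \dd x_t=\sum_{j=0}^d\chi_j(t)U_j(x_t)\circ\dd W^j_t,\qquad x_0=x.
\end{equation}
The choice $\chi\equiv(1,\dots,1)$ gives \eqref{eq:spde}. For $x\in H_\ell$, the mild solution stays in $H_\ell$ and is a strong solution in $H_{\ell-1}$, by the standard theory \cite{DPZ} applied on each interval where $\chi$ is constant. All estimates below are uniform in the schedule.

\begin{lemma}\label{lem:stability}
Let $q\ge2$ and $\lambda>0$, and let $x_t$, $x'_t$ solve \eqref{eq:switched} with initial values $x$, $x'$. Then
\begin{gather*}
 \norm{x_t-S_{\theta(t)}x}_{L^q(H_\ell)}\le Ct^{1/2},\qquad
 \E\exp(\lambda\norm{x_t-S_{\theta(t)}x}_\ell)\le C,\\
 \norm{x_t-x'_t}_{L^q(H_0)}\le C\norm{x-x'}_0.
\end{gather*}
Consequently $\norm{\psi_{\beta,p}(x_t)}_{L^q}\le C\psi_{\kappa\beta,p}(x)$, and $P_t\colon\Lip^\alpha_\beta(H_0)\to\Lip^\alpha_{\kappa\beta}(H_0)$ is bounded uniformly in $t\le T$.
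\end{lemma}
\begin{proof}
With $b_u:=\chi_0(u)V_0+\frac12\sum_{j\ge1}\chi_j(u)DV_j\,V_j$, we have
\[
 x_t-S_{\theta(t)}x=\int_0^tS_{\theta(t)-\theta(u)}\Bigl(b_u(x_u)\,\dd u+\sum_{j\ge1}\chi_j(u)V_j(x_u)\,\dd W^j_u\Bigr).
\]
The integrands are bounded in $H_\ell$. The Burkholder--Davis--Gundy (BDG) inequality, whose constant is $\mathcal O(\sqrt q)$, bounds the $L^q(H_\ell)$-norm by $C\sqrt{qt}$ with $C$ independent of $q$. This gives the first two estimates. The integrands are Lipschitz on $H_0$, so BDG and Gronwall's inequality give the third. The consequences follow from H\"older's inequality.
\end{proof}

\subsection{Expansion in the signature}
Give the letter $0$ weight two and the letters $1,\dots,d$ weight one, and let $|w|$ be the total weight of a word $w$. Let $\mathbb A$ be the algebra of noncommutative polynomials in $e_0,\dots,e_d$ modulo words of weight greater than $2\ell$. The coefficient of $w$ in $y\in\mathbb A$ is written $y^w$. The \emph{signature} of a schedule solves
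\[
 \dd\Sigma_t=\sum_{j=0}^d\chi_j(t)\,\Sigma_te_j\circ\dd W^j_t,\qquad\Sigma_0=1.
\]
By BDG, $\norm{\Sigma_t^w}_{L^q}\le Ct^{|w|/2}$. The terminal signature of a concatenation is the product of the independent signatures of its parts.

We write $\mathrm C^\infty_{\mathrm{pol}}$ for smooth maps all of whose derivatives, including the zeroth, grow at most polynomially. Set $U_j\phi:=D\phi\,U_j$ and $U_w:=U_{j_1}\cdots U_{j_k}$ for $w=j_1\dots j_k$. If $\phi\in\mathrm C_b^\infty(H_0;H_0)$ and $w$ contains $k\le\ell$ zeros, then $U_w\phi\in\mathrm C^\infty_{\mathrm{pol}}(H_k;H_0)$, by induction on the length of $w$.

\begin{lemma}\label{lem:taylor}
There are maps $\Psi_w\in\mathrm C^\infty_{\mathrm{pol}}(H_\ell;H_0)$, independent of the schedule, such that for $q\ge2$ and $x\in H_\ell$,
\[
 \Bigl\lVert x_t-S_{\theta(t)}x-\sum_{0<|w|\le2\ell}\Psi_w(x)\Sigma_t^w\Bigr\rVert_{L^q(H_0)}\le Ct^{\ell+1/2}(1+\norm x_\ell)^p.
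\]
\end{lemma}
\begin{proof}
In this proof, $\mathcal O(t^a)$ denotes a term whose $L^q(H_0)$-norm is at most $Ct^a(1+\norm x_\ell)^p$. Put $R^N_t[\phi]:=\phi(x_t)-\sum_{|w|\le N}U_w\phi(x)\Sigma^w_t$, the sum being empty for $N<0$. Let $\phi=U_v\phi_0$ with $\phi_0\in\mathrm C_b^\infty(H_0;H_0)$, and let $N\ge-2$ and $|v|+N\le2\ell-1$. We claim that
\begin{equation}\label{eq:remainder}
 R^N_t[\phi]=\mathcal O(t^{(N+1)_+/2}).
\end{equation}
If $N<0$, then $v$ has at most $\ell$ zeros, and Lemma~\ref{lem:stability} suffices. If $N\ge0$, then $v$ has at most $\ell-1$ zeros. It\^o's formula in $H_{\ell-1}$ gives
\[
 R^N_t[\phi]=\sum_{j\ge1}\int_0^t\chi_jR_u^{N-1}[U_j\phi]\,\dd W^j_u
 +\int_0^t\Bigl(\chi_0R_u^{N-2}[U_0\phi]+\frac12\sum_{j\ge1}\chi_jR_u^{N-2}[U_j^2\phi]\Bigr)\dd u,
\]
and \eqref{eq:remainder} follows from BDG by induction on $N$.

Now let $y_t:=x_t-S_{\theta(t)}x$. We show by downward induction on $k=\ell,\dots,0$ that
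\[
 A^ky_t=\sum_{0<|w|\le2(\ell-k)}\Psi^k_w(x)\Sigma^w_t+\mathcal O(t^{\ell-k+1/2}).
\]
For $k=\ell$ this is Lemma~\ref{lem:stability}. For $k<\ell$ put $\phi_j:=A^kV_j\in\mathrm C_b^\infty(H_0;H_0)$. Then
\[
 A^ky_t=\int_0^t\Bigl(\chi_0\bigl(A^{k+1}y_u+\phi_0(x_u)\bigr)+\frac12\sum_{j\ge1}\chi_jU_j\phi_j(x_u)\Bigr)\dd u
 +\sum_{j\ge1}\int_0^t\chi_j\phi_j(x_u)\,\dd W^j_u.
\]
Expand $A^{k+1}y_u$ by the induction hypothesis. Apply \eqref{eq:remainder} with $N=2(\ell-k)-2$ to the other terms of the first integral, and with $N=2(\ell-k)-1$ in the stochastic integrals. The remainders contribute $\mathcal O(t^{\ell-k+1/2})$. The main terms recombine into Stratonovich integrals, with coefficients $\Psi^k_{wj}=U_w\phi_j$ for $j\ge1$ and $\Psi^k_{w0}=\Psi^{k+1}_w+U_w\phi_0$, where $\Psi_\emptyset^{k+1}:=0$. Finally take $\Psi_w:=\Psi^0_w$.
\end{proof}

To accommodate exponential growth, let $\pi(z):=z/\max(1,\norm z_0)$ and define
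\begin{equation}\label{eq:Phi}
 \Phi_\tau(x,y):=S_\tau x+\pi\Bigl(\sum_{0<|w|\le2\ell}\Psi_w(x)y^w\Bigr),\qquad x\in H_\ell,\ y\in\mathbb A.
\end{equation}

\begin{corollary}\label{cor:block}
Put $\gamma:=\alpha(\ell+\frac12)$. For every schedule of duration $\tau\le T$, all $q\ge2$ and $g\in\Lip^\alpha_\beta(H_0)$,
\[
 \norm{g(x_{\bar t})-g(\Phi_\tau(x,\Sigma_{\bar t}))}_{L^q}\le C\tau^\gamma\norm g_{\alpha,\beta}\,\psi_{\kappa\beta,p}(x).
\]
\end{corollary}
\begin{proof}
The map $\pi$ is $1$-Lipschitz, and $\norm{\pi(z)-z}_0\le\norm z_0^{2\ell+1}$. Using this with $z=x_{\bar t}-S_\tau x$, Lemmas~\ref{lem:stability} and~\ref{lem:taylor} bound every $L^q(H_0)$-norm of $x_{\bar t}-\Phi_\tau(x,\Sigma_{\bar t})$ by $C\tau^{\ell+1/2}(1+\norm x_\ell)^p$. Since $\norm{\Phi_\tau(x,y)}_0\le\kappa\norm x_0+1$, H\"older's inequality and Lemma~\ref{lem:stability} finish the proof.
\end{proof}

\section{Splitting schemes and their signatures}
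\label{sec:signatures}

Let $\Fl_t$ be the flow of the full drift $U_0=A+V_0$, and put $P^0_tf:=f\circ\Fl_t$. For $j\ge1$, let $P^j_t$ be the Markov semigroup of $\dd x_t=V_j(x_t)\circ\dd W^j_t$. The approximation of $\Fl_t$ is discussed in Section~\ref{subsec:drift}.

\begin{definition}\label{def:scheme}
A \emph{splitting scheme} is a finite convex combination of finite products,
\[
 Q_h=\sum_r\lambda_r\prod_lP^{j_{rl}}_{a_{rl}h},\qquad a_{rl}\ge0,\qquad\sum_{l\colon j_{rl}=j}a_{rl}=1\quad\text{for all $r$ and $j$}.
\]
The products are called \emph{branches}. With noncommuting symbols $\mathcal L_0,\dots,\mathcal L_d$ and $\mathcal L:=\sum_j\mathcal L_j$, put $\mathsf Q(h):=\sum_r\lambda_r\prod_l\exp(a_{rl}h\mathcal L_{j_{rl}})$. The scheme has \emph{formal order} $s\ge1$ if $\mathsf Q(h)=\exp(h\mathcal L)+\mathcal O(h^{s+1})$ as a formal power series.
\end{definition}

The Lie--Trotter schemes $Q^{\mathrm{fwd}}_h=P^0_hP^1_h\cdots P^d_h$ and $Q^{\mathrm{bwd}}_h=P^d_h\cdots P^1_hP^0_h$ have formal order one. The Ninomiya--Victoir scheme
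\begin{equation}\label{eq:NV}
 Q_h^{\mathrm{NV}}=\tfrac12P^0_{h/2}\bigl(P^1_h\cdots P^d_h+P^d_h\cdots P^1_h\bigr)P^0_{h/2}
\end{equation}
has formal order two.

In each step a branch is drawn independently, with probabilities $\lambda_r$. Given these choices, $m$ steps of size $h$ solve \eqref{eq:switched} for a schedule of duration $mh$ in which one field is active at a time. Hence Section~\ref{sec:spde} applies, conditionally on the branches. Let $\mu^\tau_m$ be the law of the terminal signature of $m$ steps of size $\tau/m$. Let $\mu^\tau_\infty$ be the corresponding law for \eqref{eq:spde} on $[0,\tau]$.

Let $\mathfrak g\subset\mathbb A$ be the Lie algebra generated by $e_0,\dots,e_d$, and $G:=\exp\mathfrak g$. Let $\n$ be the ideal generated by $e_1,\dots,e_d$, so that $\mathfrak g=\R e_0\oplus\n$. Every branch spends total time $h$ in the drift, so all the laws $\mu^\tau_m$ are carried by the same set $\exp(\tau e_0+\n)$.

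For bounded test functions, the next result is of the kind proved in \cite{Kusuoka13,BR,Rey}. We need a version for unbounded, random test functions, and give a complete proof. It uses weak backward error analysis \cite{TT,DF} and regularisation in the spirit of \cite{BCP}.

\begin{proposition}\label{prop:group}
Let the scheme have formal order $s$, let $K\ge1$ and $q:=4K+3$. For a probability space $(\Omega',\PP')$ and a measurable $F\colon\Omega'\times G\to\R$, write
\[
 \mu(F):=\int F\,\dd(\PP'\otimes\mu),\qquad\norm F_*:=\sup_{1\le m\le\infty}\norm F_{L^q(\PP'\otimes\mu_m^\tau)}.
\]
There are linear functionals $\nu^\tau_i$ with $\lvert\nu_i^\tau(F)\rvert\le C\norm F_*$ such that, for all $m\ge1$,
\[
 \Bigl\lvert\mu^\tau_m(F)-\mu^\tau_\infty(F)-\sum_{i=1}^{K-1}m^{-i}\nu^\tau_i(F)\Bigr\rvert\le Cm^{-K}\norm F_*.
\]
Here $C$ depends only on the scheme, $\ell$ and $K$, and $\nu_i^\tau=0$ for $i<s$. If the scheme has a single branch, reversing its factors multiplies $\nu_i^\tau(F)$ by $(-1)^i$ for all $F$ of polynomial growth.
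\end{proposition}
\begin{proof}
The dilation $e_w\mapsto\tau^{|w|/2}e_w$ reduces the claim to $\tau=1$. We drop $\tau$, put $h:=1/m$, and identify $y\in\exp(e_0+\n)$ with $\log y-e_0\in\n$. Fix a scalar product on $\n$.

\emph{Step 1: smooth test functions.} Let $\phi\in\mathrm C_b^\infty(\n)$, extended to $G\cong\mathfrak g$ so that it does not depend on the $e_0$-coordinate. Regard the $e_j$ as left-invariant vector fields, and put $\mathcal L_0=e_0$ and $\mathcal L_j=\frac12e_j^2$ for $j\ge1$. Let $p_t$ and $q_h$ be right convolution with $\mu^t_\infty$ and $\mu^h_1$ respectively. The group law is polynomial and signatures have bounded moments. Therefore $\mathcal L_j$, $p_t$ and $q_h^k$ act on $\mathrm C^\infty_{\mathrm{pol}}(G)$, uniformly for $t\le1$ and $kh\le1$. Taylor's formula for each factor shows that $q_h$ has the asymptotic series $\mathsf Q(h)$ on this space.

Write $\mathsf Q(h)=\exp(h\mathcal M(h))$ with $\mathcal M(h)=\sum_ih^i\mathcal M_i$, so that $\mathcal M_0=\mathcal L$. Define
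\[
 u_0(t):=p_t\phi,\qquad u_i(t):=\sum_{j=1}^i\int_0^tp_{t-t'}\mathcal M_ju_{i-j}(t')\,\dd t'.
\]
The formal series $u=\sum_ih^iu_i$ solves $\partial_tu=\mathcal M(h)u$. Hence the Taylor series of $u(t+h)$ is $\mathsf Q(h)u(t)$. It follows that $\bar u:=\sum_{i\le K}h^iu_i$ satisfies $\bar u(t+h)-q_h\bar u(t)=\mathcal O(h^{K+2})$ in a polynomially weighted supremum norm. Only a fixed number $k\ge1$ of derivatives of $\phi$ enters this bound. Telescoping over the $m$ steps and evaluating at the unit element, we obtain
\begin{equation}\label{eq:smooth}
 \Bigl\lvert\mu_m(\phi)-\sum_{i=0}^Km^{-i}\eta_i(\phi)\Bigr\rvert\le Cm^{-K-1}\norm\phi_{\mathrm C_b^k},
\end{equation}
where $\eta_i(\phi)$ is the value of $u_i(1)$ at the unit element. Clearly $\eta_0=\mu_\infty$. Formal order $s$ means $\mathcal M_1=\dots=\mathcal M_{s-1}=0$, so $\eta_i=0$ for $0<i<s$. Reversing a single branch replaces $\mathsf Q(h)$ by $\mathsf Q(-h)^{-1}$, hence $\mathcal M(h)$ by $\mathcal M(-h)$ and $\eta_i$ by $(-1)^i\eta_i$.

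\emph{Step 2: uniform smoothness.} We show that for every $J$ there is $m_0$ such that
\begin{equation}\label{eq:ibp}
 \lvert\mu_m(\partial^a\phi)\rvert\le C\norm\phi_\infty\qquad\text{for $|a|\le J$, $m_0\le m\le\infty$, $\phi\in\mathrm C_b^\infty(\n)$}.
\end{equation}
The case $m=\infty$ follows from the others by Step~1. Let $m<\infty$ and condition on the branches. The signature is a product $\Sigma=\prod_l\exp(t_le_{j_l})$, where $t_l=s_l$ if $j_l=0$ and $t_l=\sqrt{s_l}\,Z_l$ otherwise. Here the $s_l\ge0$ are deterministic and the $Z_l$ are independent standard Gaussians.

The vector $Y:=\log\Sigma-e_0$ is a polynomial of degree at most $2\ell$ in the $Z_l$, and it is bounded in $L^2$. Thus all its Malliavin--Sobolev norms are bounded. Let $\Gamma$ be its Malliavin matrix. By Gaussian integration by parts \cite[Proposition~2.1.4]{Nualart}, \eqref{eq:ibp} holds once $\E[(\det\Gamma)^{-k'}]$ is bounded, for a certain $k'$ depending only on $J$ and $\dim\n$. (The cited statement assumes that all negative moments are finite. To meet this, add to $Y$ an independent Gaussian vector, which only increases $\Gamma$, and let its variance tend to zero.)

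Let $\Sigma_{<l}$ be the product of the factors preceding the $l$th. With $y=\log\Sigma$,
\[
 \frac{e^{\ad y}-1}{\ad y}\,\partial_{Z_l}Y=(\partial_{Z_l}\Sigma)\Sigma^{-1}=\sqrt{s_l}\,\Ad(\Sigma_{<l})e_{j_l}.
\]
The operator on the left is unipotent on $\n$. Therefore $\det\Gamma=\det\mathcal C$, where
\[
 \mathcal C:=\sum_{l\colon j_l\ge1}s_l\bigl(\Ad(\Sigma_{<l})e_{j_l}\bigr)^{\otimes2}.
\]
Take $B$ consecutive groups of $\lfloor m/B\rfloor$ steps. Let $\mathcal C_b$ be the same matrix formed from the $b$th group alone. The $\mathcal C_b$ are independent. Moreover $\mathcal C\ge\Ad(g_b)\mathcal C_b\Ad(g_b)^{\mathsf T}$, where $g_b$ is the signature of the preceding steps, and $\det\Ad(g_b)=1$. Hence $\det\mathcal C\ge\max_b\det\mathcal C_b$.

Each $\det\mathcal C_b$ is a nonnegative polynomial of degree at most $D:=4\ell\dim\n$. The inequality of Carbery and Wright \cite{CW} states that $\PP(|\varphi|\le\varepsilon\E|\varphi|)\le C_D\varepsilon^{1/D}$ for every nonzero polynomial $\varphi$ of degree at most $D$ in any number of independent standard Gaussians. Suppose that
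\begin{equation}\label{eq:det}
 \E\det\mathcal C_b\ge c_B>0\qquad\text{for all large $m$ and all choices of branches.}
\end{equation}
Then $\PP(\det\Gamma\le\varepsilon)\le C\varepsilon^{B/D}$, and any $B>k'D$ gives \eqref{eq:ibp}.

It suffices to prove \eqref{eq:det} for $b=1$. Drive the factors with letter $j$ in the $i$th step by consecutive increments of one Brownian motion $W^j$ over $[(i-1)h,ih]$. Let $\xi_i$ be the signature of this step, $\Xi_i:=\xi_1\cdots\xi_i$, and let $\hat\xi_i$ and $\hat\Sigma_t$ be the signatures of $W$ over $[(i-1)h,ih]$ and $[0,t]$. Then
\[
 \Xi_i^w-\hat\Sigma_{ih}^w=\sum_{l<i}\ \sum_{uv=w,\ v\ne\emptyset}\Bigl[(\Xi^u_l-\hat\Sigma^u_{lh})\,\xi^v_{l+1}+\hat\Sigma^u_{lh}\,(\xi^v_{l+1}-\hat\xi^v_{l+1})\Bigr].
\]
The variables $\xi^v_l$ and $\hat\xi^v_l$ are $\mathcal O(h^{|v|/2})$ in $L^2$. They coincide and are centred if $|v|=1$, and they have equal means if $|v|=2$. Induction on $|w|$, with orthogonality of martingale increments, gives $\max_i\norm{\Xi_i-\hat\Sigma_{ih}}_{L^2}\le Ch^{1/2}$. Within a step the partial products vary by $\mathcal O(h^{1/2})$, and the times $s_l$ belonging to each letter add up to $h$. Thus, for any choices of branches, $\mathcal C_1$ converges in probability to
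\[
 \mathcal C_\infty:=\sum_{j\ge1}\int_0^{1/B}\bigl(\Ad(\hat\Sigma_t)e_j\bigr)^{\otimes2}\dd t.
\]

This matrix is almost surely invertible, by the classical argument for H\"ormander's theorem. Indeed, the span of the vectors $\Ad(\hat\Sigma_t)e_j$, $t\le\delta$, $j\ge1$, is constant for small $\delta>0$, and this subspace is deterministic by Blumenthal's law. Let $v\in\n$ be orthogonal to it. We have $\dd\Ad(\hat\Sigma_t)z=\sum_{i=0}^d\Ad(\hat\Sigma_t)[e_i,z]\circ\dd W^i_t$ for $z\in\n$. So if $\langle v,\Ad(\hat\Sigma_t)z\rangle$ vanishes for small $t$, uniqueness of the semimartingale decomposition gives the same for $[e_i,z]$, first for $i\ge1$ and then for $i=0$. Starting from $z=e_1,\dots,e_d$, we find $v\perp\n$. Fatou's lemma now yields \eqref{eq:det}.

\emph{Step 3: general test functions.} Let $\norm F_*\le1$ and $n\ge1$. The function $F_n(y):=\E'[F(\cdot,y)1_{\{|F(\cdot,y)|\le\sqrt n\}}]$ is bounded by $\sqrt n$, and
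\[
 \lvert\mu_m(F)-\mu_m(F_n)\rvert\le n^{(1-q)/2}=n^{-2K-1}\qquad\text{for all $m\le\infty$}.
\]
Put $J:=kq$ and $\varepsilon:=n^{-1/(2k)}$. Choose $\rho\in\mathrm C_c^\infty(\n)$ with integral one and vanishing moments of orders $1,\dots,J-1$, and let $\rho_\varepsilon$ be its rescaling to width $\varepsilon$. For $\phi\in\mathrm C_b^\infty(\n)$, Taylor's formula gives $\phi*\rho_\varepsilon-\phi=\varepsilon^J\sum_{|a|=J}\partial^a\phi_a$ with $\norm{\phi_a}_\infty\le C\norm\phi_\infty$. By \eqref{eq:ibp}, $\lvert\mu_m(\phi*\rho_\varepsilon-\phi)\rvert\le C\varepsilon^J\norm\phi_\infty$ for $m\ge m_0$. This is a total variation bound, so it extends to bounded measurable $\phi$.

Hence $\phi_n:=F_n*\rho_\varepsilon$ satisfies $\norm{\phi_n}_{\mathrm C_b^k}\le Cn$ and $\lvert\mu_m(F)-\mu_m(\phi_n)\rvert\le Cn^{-2K-1}$ for $m_0\le m\le\infty$. Together with \eqref{eq:smooth}, this gives
\[
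 \Bigl\lvert\mu_m(F)-\sum_{i=0}^Km^{-i}\eta_i(\phi_n)\Bigr\rvert\le Cn\,(m^{-K-1}+n^{-2K-2})\qquad\text{for $m\ge n\ge m_0$}.
\]
For $n<m_0$ the same bound holds with the zero polynomial, after enlarging $C$. Lemma~\ref{lem:matching} in the appendix gives the expansion, with $\nu_i(F)=\lim_n\eta_i(\phi_n)$ and constant term $\lim_n\mu_\infty(\phi_n)=\mu_\infty(F)$. The $\nu_i$ are linear because the coefficients of an asymptotic expansion are unique. Their remaining properties are inherited from the $\eta_i$.
\end{proof}

\section{The rate of convergence of splitting schemes for H\"older payoffs}
\label{sec:rate}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $Q_h$ be a splitting scheme of formal order $s$. Let $\alpha\in(0,1]$ and $\beta\ge0$, and assume that
\[
 \alpha\bigl(\ell+\tfrac12\bigr)>s+1.
\]
There are $C$, $\beta'$ and $p$ such that for all $f\in\Lip^\alpha_\beta(H_0)$, $x\in H_\ell$, $t\in(0,T]$ and $n\ge1$,
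\[
 \lvert P_tf(x)-Q^n_{t/n}f(x)\rvert\le Cn^{-s}\norm f_{\alpha,\beta}\,\psi_{\beta',p}(x).
\]
If the $S_t$ are contractions, we may take $\beta'=\beta$.
\end{theorem}
\begin{proof}
Put $h:=t/n$, $Q:=Q_h$ and $\gamma:=\alpha(\ell+\frac12)$. For an operator $\mathcal X$, write $\mathcal X\lesssim\varepsilon$ if for every $\beta$ we have $\lvert\mathcal Xg(x)\rvert\le C\varepsilon\norm g_{\alpha,\beta}\psi_{\beta',p}(x)$ on $H_\ell$. By Lemma~\ref{lem:stability}, this implies $Q^a\mathcal XP_u\lesssim\varepsilon$, uniformly in $a\le n$ and $u\le T$. For $1\le m\le n$ define
\[
 \mathcal T_mg(x):=(\mu_m^{mh}-\mu_\infty^{mh})\bigl(g(\Phi_{mh}(x,\cdot))\bigr),\qquad
 \mathcal R_m:=Q^m-P_{mh}-\mathcal T_m.
\]
Proposition~\ref{prop:group} with $K=s$, and Corollary~\ref{cor:block}, give
\begin{equation}\label{eq:ends}
 \mathcal T_n\lesssim n^{-s},\qquad\mathcal R_1\lesssim h^\gamma.
\end{equation}
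For $m\ge2$ put $m_1:=\lfloor m/2\rfloor$, $m_2:=\lceil m/2\rceil$, $\tau_i:=m_ih$ and $\tau:=mh$. Since $Q^m-P_\tau=(Q^{m_1}-P_{\tau_1})P_{\tau_2}+Q^{m_1}(Q^{m_2}-P_{\tau_2})$, we have
\begin{equation}\label{eq:recursion}
 \mathcal R_m=\mathcal R_{m_1}P_{\tau_2}+Q^{m_1}\mathcal R_{m_2}+\Delta_m,\qquad
 \Delta_m:=\mathcal T_{m_1}P_{\tau_2}+Q^{m_1}\mathcal T_{m_2}-\mathcal T_m.
\end{equation}
The key point is that $\Delta_m$ carries both small factors:
\begin{equation}\label{eq:defect}
 \Delta_m\lesssim m^{-s}\tau^\gamma.
\end{equation}

To see this, fix $g$ and $x$, and put $\bar g(y):=g(\Phi_\tau(x,y))$. With convolution in $G$,
\[
 \mu^\tau_m-\mu^\tau_\infty=(\mu^{\tau_1}_{m_1}-\mu^{\tau_1}_\infty)*\mu^{\tau_2}_\infty+\mu^{\tau_1}_{m_1}*(\mu^{\tau_2}_{m_2}-\mu^{\tau_2}_\infty).
\]
Let $(X,\Sigma)$ be the state and the signature after $m_1$ steps of size $h$ from $x$, realised on a space $(\Omega',\PP')$. Then
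\[
 \Delta_mg(x)=(\mu^{\tau_1}_{m_1}-\mu^{\tau_1}_\infty)(F_1)+(\mu^{\tau_2}_{m_2}-\mu^{\tau_2}_\infty)(F_2),
\]
where
\begin{align*}
 F_1(y)&:=(P_{\tau_2}g)(\Phi_{\tau_1}(x,y))-\int\bar g(yy')\,\mu_\infty^{\tau_2}(\dd y'),\\
 F_2(\omega,y)&:=g(\Phi_{\tau_2}(X(\omega),y))-\bar g(\Sigma(\omega)y).
\end{align*}
As $m_1,m_2\ge m/3$, Proposition~\ref{prop:group} reduces \eqref{eq:defect} to the bounds
\begin{equation}\label{eq:Fi}
 \norm{F_1}_*+\norm{F_2}_*\le C\tau^\gamma\norm g_{\alpha,\beta}\psi_{\beta',p}(x).
\end{equation}

Let $1\le k\le\infty$. Below, ``$k$ steps'' means the exact equation if $k=\infty$. For $F_1$, start at $x$ and run $k$ steps over a period $\tau_1$, obtaining $(X',\Sigma')$. Continue with the exact equation for time $\tau_2$, obtaining the state $X''$ and the total signature $\Sigma'\Sigma''$. Then $\Sigma'$ has law $\mu_k^{\tau_1}$, and
\[
 F_1(\Sigma')=\bigl[(P_{\tau_2}g)(\Phi_{\tau_1}(x,\Sigma'))-(P_{\tau_2}g)(X')\bigr]+\E\bigl[g(X'')-\bar g(\Sigma'\Sigma'')\bigm|X',\Sigma'\bigr].
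\]
Corollary~\ref{cor:block} bounds the first term in $L^q$, because $P_{\tau_2}g$ is again H\"older. Applied to the concatenated schedule, it also bounds the second.

For $F_2$, continue from $(X,\Sigma)$ with $k$ steps over a period $\tau_2$, obtaining $(X'',\Sigma\Sigma'')$. Now $\Sigma''$ is independent of $(X,\Sigma)$ and has law $\mu^{\tau_2}_k$, and
\[
 F_2(\cdot,\Sigma'')=\bigl[g(\Phi_{\tau_2}(X,\Sigma''))-g(X'')\bigr]+\bigl[g(X'')-\bar g(\Sigma\Sigma'')\bigr].
\]
For the first term, apply Corollary~\ref{cor:block} conditionally on $X$ and then Lemma~\ref{lem:stability}. For the second, apply it to the concatenated schedule. All bounds are uniform in $k$. This proves \eqref{eq:Fi} and hence \eqref{eq:defect}.

Finally, iterate \eqref{eq:recursion} from $m=n$ down to $m=1$. This writes $\mathcal R_n$ as a sum of $n$ terms $Q^a\mathcal R_1P_u$ and, for each depth $k\ge0$, at most $2^k$ terms $Q^a\Delta_mP_u$ with $n2^{-k-1}\le m\le n2^{-k+1}$. By \eqref{eq:ends} and \eqref{eq:defect},
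\[
 Q^n-P_t\lesssim n^{-s}+n^{1-\gamma}+\sum_{k\ge0}2^k(n2^{-k})^{-s}2^{-k\gamma}.
\]
Since $\gamma>s+1$, the right-hand side is at most $Cn^{-s}$.
\end{proof}

\begin{remark}
For $\alpha=1$ we may take $\ell=s+1$. For contractions, the weight is then dominated by $\cosh(\beta_0\norm x_{s+1})$ for every $\beta_0>\beta$. This is the estimate of \cite{DT}, with a Lipschitz norm in place of a norm with $2s+2$ derivatives. By Kantorovich--Rubinstein duality, the laws of the solution and of the scheme at time $T$ are within $Cn^{-s}$ of each other in the Wasserstein distance $W_1$ on $H_0$.
\end{remark}

\subsection{Splitting the drift}\label{subsec:drift}
The flow $\Fl_t$ is rarely explicit. We call measurable maps $\widetilde\Fl_t$ a \emph{drift integrator of order} $\varrho$ if, for $x\in H_\ell$ and $t\le T$,
\[
 \norm{\widetilde\Fl_t(x)-S_tx}_\ell\le Ct,\qquad
 \norm{\widetilde\Fl_t(x)-\Fl_t(x)}_0\le Ct^{\varrho+1}(1+\norm x_\ell)^p.
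\]
Suppose that $\ell\ge\varrho+1$ and that $V_0$ is a finite sum of fields $V_{0,i}\in\mathrm C_b^\infty(H_0;H_\ell)$. Compositions of $S_{at}$ and the flows of the $V_{0,i}$ are $\varrho+1$ times differentiable in $t$ with values in $H_0$, with derivatives bounded polynomially in $\norm x_\ell$. The same holds for $\Fl_t(x)$. So the usual order conditions apply. The Lie--Trotter composition $\Lambda_t$ of these flows has order one, and their Strang composition has order two. Any order $\varrho$ is reached by $\sum_{k=1}^\varrho w_k(\Lambda_{t/k})^k$, where $\sum_kw_kk^{-i}=\delta_{i0}$ for $0\le i<\varrho$. Indeed, for $j\ge1$ the coefficient of $t^j$ in $(\Lambda_{t/k})^k(x)$ is a polynomial in $1/k$ of degree less than $j$, whose constant term is the exact coefficient.

\begin{proposition}\label{prop:drift}
Let $\widetilde Q_h$ arise from $Q_h$ by replacing $\Fl$ with a drift integrator of order $\varrho$. Then, for $t\le T$ and $x\in H_\ell$,
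\[
 \lvert\widetilde Q_{t/n}^nf(x)-Q_{t/n}^nf(x)\rvert\le Cn^{-\alpha\varrho}\norm f_{\alpha,\beta}\psi_{\beta',p}(x).
\]
In particular, Theorem~\ref{thm:main} holds for $\widetilde Q_h$ if $\alpha\varrho\ge s$.
\end{proposition}
\begin{proof}
With common noise and branches, let $X^{(k)}$ be the terminal state when $\widetilde\Fl$ is used in the first $k$ drift substeps and $\Fl$ afterwards. By the first condition on $\widetilde\Fl$, the proof of the exponential moment bound in Lemma~\ref{lem:stability} applies to all these schemes. The second condition and the Lipschitz estimate of that lemma give $\norm{X^{(k)}-X^{(k-1)}}_{L^2(H_0)}\le Cn^{-\varrho-1}(1+\norm x_\ell)^p$. Sum over the $\mathcal O(n)$ drift substeps and use the H\"older continuity of $f$.
\end{proof}

For Lipschitz payoffs, the two Lie--Trotter schemes of \cite{DT} therefore have order one when $\ell=2$. The scheme \eqref{eq:NV}, with a Strang composition for each drift step, has order two when $\ell=3$.

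\section{Extrapolation and symmetrically weighted sequential splitting}
\label{sec:expansion}

We say that the vector fields are \emph{spatially smooth} if $V_j\in\mathrm C_b^\infty(H_0;H_i)$ for all $i$ and $j$. In this case the expansion of Talay and Tubaro \cite{TT} holds for all H\"older payoffs.

\begin{theorem}\label{thm:expansion}
Let the vector fields be spatially smooth and let $Q_h$ have formal order $s$. For all $\alpha\in(0,1]$, $\beta\ge0$ and $K\ge1$ there are $\ell'$, $\beta'$, $C$ and linear operators $c_i$ such that for $f\in\Lip^\alpha_\beta(H_0)$, $x\in H_{\ell'}$ and $n\ge1$,
\[
 \Bigl\lvert Q^n_{T/n}f(x)-P_Tf(x)-\sum_{i=s}^{K-1}n^{-i}c_if(x)\Bigr\rvert\le Cn^{-K}\norm f_{\alpha,\beta}\,e^{\beta'\norm x_{\ell'}}.
\]
If the scheme has a single branch, reversing its factors multiplies $c_i$ by $(-1)^i$.
\end{theorem}
\begin{proof}
Choose $\ell\ge(2K+2)^2/\alpha$. Section~\ref{sec:spde} applies with $(H_i,H_{i+\ell})$ in place of $(H_0,H_\ell)$, for every $i$. For $g\in\Lip^\alpha_\beta(H_i)$ and $1\le j\le K$, put
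\[
 \mathcal T^j_\tau g(x):=\nu^\tau_j\bigl(g(\Phi_\tau(x,\cdot))\bigr).
\]
Here $\Phi_\tau$ is formed in $H_i$, and we suppress this dependence. By \eqref{eq:Phi}, $\norm{\Phi_\tau(x,y)}_i\le\kappa\norm x_i+1$ and
\[
 \norm{\Phi_\tau(x,y)-\Phi_\tau(x',y)}_i\le C(1+|y|)(1+\norm x_{i+\ell}+\norm{x'}_{i+\ell})^p\norm{x-x'}_{i+\ell}.
\]
Proposition~\ref{prop:group} thus shows that $\mathcal T^j_\tau\colon\Lip^\alpha_\beta(H_i)\to\Lip^\alpha_{\beta'}(H_{i+\ell})$ is bounded uniformly in $\tau\le T$.

We call an operator $\mathcal O(\varepsilon)$ if, for all $i$ and $\beta$, it maps the unit ball of $\Lip^\alpha_\beta(H_i)$ to functions bounded by $C\varepsilon e^{\beta'\norm x_{i'}}$ on $H_{i'}$. The constants $i'$, $\beta'$ and $C$ must not depend on any discretisation parameter. If $\tau/h$ is an integer and $k\le K$, Corollary~\ref{cor:block} and Proposition~\ref{prop:group} give
\begin{equation}\label{eq:oneblock}
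 Q_h^{\tau/h}-P_\tau=\sum_{j=1}^k(h/\tau)^j\mathcal T^j_\tau+\mathcal O\bigl((h/\tau)^{k+1}+\tau^{\alpha\ell}\bigr).
\end{equation}

Given $n$, let $B:=\lceil n^{1/(2K+2)}\rceil$. Choose points $0=t_0<\dots<t_B=T$ of the grid $(T/n)\mathbb Z$ whose gaps $\tau_a:=t_a-t_{a-1}$ lie in $[T/(2B),2T/B]$. Define recursively
\[
 \mathcal E^0_b:=P_{t_b},\qquad
 \mathcal E_b^r:=\sum_{a=1}^b\sum_{j=1}^r\tau_a^{-j}\,\mathcal E^{r-j}_{a-1}\mathcal T^j_{\tau_a}P_{t_b-t_a}\quad(r\ge1).
\]
Let $n'$ be any multiple of $n$, and $h:=T/n'$. We claim that for $0\le k\le K$ and $b\le B$,
\begin{equation}\label{eq:blocks}
 Q_h^{t_b/h}=\sum_{r=0}^kh^r\mathcal E^r_b+\mathcal O\bigl(B^{2k+2}(h^{k+1}+B^{-\alpha\ell})\bigr).
\end{equation}
Insert \eqref{eq:oneblock} into the identity
\[
 Q_h^{t_b/h}-P_{t_b}=\sum_{a=1}^bQ_h^{t_{a-1}/h}\bigl(Q_h^{\tau_a/h}-P_{\tau_a}\bigr)P_{t_b-t_a}.
\]
By Lemma~\ref{lem:stability}, the remainders add up to $\mathcal O(B((hB)^{k+1}+B^{-\alpha\ell}))$. This settles $k=0$. For $k\ge1$ we argue by induction. In the terms containing $\mathcal T^j_{\tau_a}$, expand $Q_h^{t_{a-1}/h}$ by \eqref{eq:blocks} to order $k-j$. The resulting error is
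\[
 \mathcal O\bigl(B(hB)^jB^{2(k-j)+2}(h^{k-j+1}+B^{-\alpha\ell})\bigr),
\]
which is admissible since $j\ge1$. This proves \eqref{eq:blocks}.

Take $k=K$ and $b=B$. We have $B^{2K+2}\le Cn$ and $B^{-\alpha\ell}\le n^{-2K-2}$. So Lemma~\ref{lem:matching} applies to the sequence $Q^n_{T/n}f(x)$, with the polynomials $p_n(z):=\sum_{r\le K}(Tz)^r\mathcal E^r_Bf(x)$. Their constant term is $P_Tf(x)$. Every summand of $\mathcal E_B^r$ contains factors $\mathcal T^{j}$ whose indices add up to $r$. By Proposition~\ref{prop:group}, $\mathcal E^r_B$ therefore vanishes for $0<r<s$ and is multiplied by $(-1)^r$ under reversal. Both properties pass to the limit.
\end{proof}

Consequently the Richardson extrapolation $\sum_{k=1}^Kw_kQ^{kn}_{T/(kn)}f$, where $\sum_kw_kk^{-i}=\delta_{i0}$ for $0\le i<K$, has order $K$. The symmetrically weighted sequential splitting
\[
 \tfrac12\bigl((Q^{\mathrm{fwd}}_{T/n})^nf+(Q^{\mathrm{bwd}}_{T/n})^nf\bigr)
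\]
has an expansion in powers of $n^{-2}$, and in particular order two. By Proposition~\ref{prop:drift}, expansions up to $\mathcal O(n^{-K})$ are unaffected by a drift integrator of order $\varrho\ge K/\alpha$.

Digital payoffs can be reached as well, if the exact solution does not concentrate near the discontinuity.

\begin{corollary}\label{cor:digital}
In the setting of Theorem~\ref{thm:expansion}, let $x\in\bigcap_iH_i$ and $0\le\phi\in\Lip^1_\beta(H_0)$. Let $D\subset H_0$ be a Borel set with $\PP(\dist(x_T,\partial D)\le\delta)\le C\delta^{2\eta}$ for some $\eta\in(0,1]$ and all $\delta>0$. Then $f:=\phi1_D$ satisfies $Q^n_{T/n}f(x)-P_Tf(x)=\mathcal O(n^{-s})$.
\end{corollary}
\begin{proof}
All operators are evaluated at $x$. Put $\alpha:=\eta/(2s+2)$ and $g_k:=\phi\cdot(1-2^k\dist(\cdot,D))_+$. Then $g_k\ge g_{k+1}\ge f$ and $\norm{g_k}_{\alpha,\beta}\le C2^{k\alpha}$. By the Cauchy--Schwarz inequality, $P_T(g_k-f)\le C2^{-k\eta}$. Theorem~\ref{thm:expansion} with $K=s+1$ gives, for every $m$,
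\[
 0\le Q^m_{T/m}(g_k-g_{k+1})\le C2^{-k\eta}+m^{-s}c_s(g_k-g_{k+1})+C2^{k\alpha}m^{-s-1}.
\]
The choice $m=\lceil2^{2k\alpha}\rceil$ yields $c_sg_{k+1}\le c_sg_k+C2^{-k\alpha}$. Hence $c_sg_k$ is bounded above. Choosing $k$ with $2^{k\alpha}\le n<2^{(k+1)\alpha}$, we get $Q^n_{T/n}f\le Q^n_{T/n}g_k\le P_Tf+Cn^{-s}$. For the lower bound, apply this to the complement of $D$ and use the expansion for $\phi$.
\end{proof}

\section{Sharpness of the assumptions}
\label{sec:sharp}

We first show that the H\"older class is the exact threshold among moduli of continuity, and that the spatial regularity has to grow like $s/\alpha$.

\begin{proposition}\label{prop:sharp}
Fix a splitting scheme of formal order $s$.
\begin{enumerate}
\item If $\alpha\ell<s$, the estimate of Theorem~\ref{thm:main} fails for some linear equation.
\item Let $\omega$ be a concave, increasing modulus of continuity which is not $\mathcal O(\delta^\alpha)$ as $\delta\to0$ for any $\alpha>0$. There is a linear equation with spatially smooth vector fields such that the supremum of $\lvert P_Tf(0)-Q^n_{T/n}f(0)\rvert$, over all $f$ with modulus $\omega$ and $|f|\le\omega(1)$, is not $\mathcal O(n^{-\varepsilon})$ for any $\varepsilon>0$.
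\end{enumerate}
\end{proposition}
\begin{proof}
Take $H_0=L^2(\R/T\mathbb Z)$, $A=\dd/\dd\xi$, $x=0$ and $V_1\equiv\sigma:=\sum_{k\ge1}a_k\cos(2\pi k\xi/T)$, with $a_k$ positive and nonincreasing. Let all other fields vanish. Then $x_T=\int_0^TS_{T-t}\sigma\,\dd W^1_t$ is a centred Gaussian vector. Its covariance has the double eigenvalues $T^2a_k^2/4$.

After $n$ steps, the scheme lies in the span $E_n$ of at most $cn$ translates of $\sigma$, where the integer $c$ depends only on the scheme. Comparing with the eigenvalues beyond the first $cn$, we get
\[
 \E[\dist(x_T,E_n)^2]\ge\tfrac14T^2\varepsilon_n^2,\qquad\varepsilon_n^2:=\sum_{k\ge cn}a_k^2.
\]
For a concave modulus $\omega$, the payoff $f_n:=\omega(\min(1,\dist(\cdot,E_n)))$ has modulus $\omega$, and $Q^n_{T/n}f_n(0)=0$. On the other hand, the Paley--Zygmund inequality gives $P_Tf_n(0)\ge c'\omega(\min(1,\varepsilon_n))$, with $c'>0$ independent of $n$.

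For (1), take $\omega(\delta)=\delta^\alpha$ and $a_k=k^{-\lambda-1/2}$ with $\ell<\lambda<s/\alpha$. Then $\sigma\in H_\ell$, and the error is at least a constant times $n^{-\alpha\lambda}$.

For (2), choose $\delta_i\in(0,1)$ decreasing to zero such that $\omega(\delta_i)\ge\delta_i^{1/i^2}$ and $n_i:=\lfloor\delta_i^{-1/i}\rfloor$ is strictly increasing. With $n_0:=0$, put $a_k:=\delta_i$ for $cn_{i-1}<k\le cn_i$. On this range $a_k\le(c/k)^i$, so $\sigma$ is smooth. Since $\varepsilon_{n_i}\ge\delta_i$, the error at $n=n_i$ is at least $c'(2n_i)^{-1/i}$.
\end{proof}

The second order schemes of \cite{DT} separate $A$ from $V_0$. Write $P^A$ and $P^{V_0}$ for the corresponding semigroups. For $d=1$ these schemes are
\begin{gather}
 \Bigl(\tfrac12P^A_{h/2}\bigl(P^{V_0}_hP^1_h+P^1_hP^{V_0}_h\bigr)P^A_{h/2}\Bigr)^n,\label{eq:oldNV}\\
 \tfrac12\Bigl(\bigl(P^A_hP^{V_0}_hP^1_h\bigr)^n+\bigl(P^1_hP^{V_0}_hP^A_h\bigr)^n\Bigr).\label{eq:oldSWSS}
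\end{gather}
They have order two for smooth payoffs, but this does not extend to Lipschitz payoffs.

\begin{proposition}\label{prop:counter}
On $H_0=\R^2$ let $A(a,b)=(0,-b)$, $V_0(a,b)=(0,\sin a)$, $V_1(a,b)=(1,\cos a)$ and $f(a,b)=\lvert b-\sin a\rvert$. Started at $0$ with $h=T/n$, both \eqref{eq:oldNV} and \eqref{eq:oldSWSS} have error at least $c/n$ for some $c>0$ and all large $n$.
\end{proposition}
\begin{proof}
Along \eqref{eq:spde}, $y:=b-\sin a$ solves $\dd y=-y\,\dd t$. Hence $P_Tf(0)=0$. In both schemes we may take $a_k=W_{kh}$. Put $z_k:=\sin a_k-\sin a_{k-1}$.

For \eqref{eq:oldNV}, with independent uniform signs $\epsilon_k$ recording the branches,
\[
 b_k=e^{-h}b_{k-1}+e^{-h/2}\Bigl(z_k+\frac h2(\sin a_k+\sin a_{k-1})+\epsilon_k\frac h2z_k\Bigr).
\]
Given $W$, the variable $y_n$ is a constant plus $\frac h2\sum_k\epsilon_ke^{-(n-k+1/2)h}z_k$. Symmetry and Khintchine's inequality give $\E|y_n|\ge ch\,\E[(\sum_kz_k^2)^{1/2}]$. The sum converges in probability to $\int_0^T\cos^2W_t\,\dd t>0$, and Fatou's lemma applies.

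For the first product in \eqref{eq:oldSWSS}, $y_k=e^{-h}y_{k-1}+(e^{-h}-1+h)\sin a_{k-1}$. Thus $y_n/h\to\frac12\int_0^Te^{t-T}\sin W_t\,\dd t$ almost surely, and this limit is not identically zero. Use Fatou's lemma again, and note that the second product contributes a nonnegative amount.
\end{proof}

\section{Application: the Heath--Jarrow--Morton equation}
\label{sec:HJM}

We consider the stochastic volatility model of \cite{DT}. Fix $a>0$, and let $\mathrm L^2_a$ be the $\mathrm L^2$-space on $(0,\infty)$ with weight $e^{a\xi}$. Let $\mathcal H$ be the space of locally absolutely continuous curves $r$ with finite norm $(r(0)^2+\norm{r'}^2_{\mathrm L^2_a})^{1/2}$, see \cite{Filipovic}. In It\^o form, the model reads
\begin{align*}
 \dd r_t&=\Bigl(r_t'+\sum_{j=1}^d\sigma_j(r_t,v_t)\int_0^\cdot\sigma_j(r_t,v_t)(\xi)\,\dd\xi\Bigr)\dd t+\sum_{j=1}^d\sigma_j(r_t,v_t)\,\dd W^j_t,\\
 \dd v_t&=-bv_t\,\dd t+\sum_{j=1}^d\gamma_j\,\dd W^j_t.
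\end{align*}
We assume that $\sigma_j(r,v)=\sum_kg_{jk}(Lr,v)\lambda_k$ is a finite sum, where $L\colon\mathcal H\to\R^N$ is bounded and linear, $g_{jk}\in\mathrm C_b^\infty(\R^{N+1})$, and the curves $\lambda_k$ lie in $\mathrm L^2_a$ together with all their derivatives. Sufficiently fast decaying exponential-polynomial curves qualify. The HJM drift and the Stratonovich correction have the same form, so the vector fields are spatially smooth. The $\tanh$-type volatilities calibrated in \cite{DT} are covered once $v$ is smoothly capped from above in their factor $e^v$; without a cap their derivatives are unbounded.

\subsection{The money market account}
We add the coordinate $z_t=\int_0^tr_u(0)\,\dd u$ and include it in the linear part. On $H_0:=\mathcal H\times\R^2$, put
\[
 S_t(r,v,z):=\Bigl(r(\cdot+t),\ e^{-bt}v,\ z+\int_0^tr(\xi)\,\dd\xi\Bigr).
\]
This is a strongly continuous semigroup with generator $A(r,v,z)=(r',-bv,r(0))$. A state lies in $H_\ell$ exactly when $r',\dots,r^{(\ell+1)}\in\mathrm L^2_a$. As we allow exponential weights and do not require contractions, the discount factor $e^{-z}$ needs no truncation.

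\subsection{Caplets and swaptions}
Let $B_i(r):=\exp(-\int_0^{i\delta}r(\xi)\,\dd\xi)$. The discounted payoff of a payer swaption with strike $R$ is
\[
 f(r,v,z)=e^{-z}\Bigl[\sum_{i=1}^I\bigl(B_{i-1}(r)-(1+\delta R)B_i(r)\bigr)\Bigr]_+,
\]
and $I=1$ gives a caplet. The class $\bigcup_\beta\Lip^1_\beta(H_0)$ contains the exponentials of bounded linear functionals. It is closed under linear combinations, products and positive parts, so it contains $f$. Theorems~\ref{thm:main} and~\ref{thm:expansion} and Proposition~\ref{prop:drift} give the following.

\begin{corollary}
In the above model, the following holds for caplet and swaption prices on uniform grids.
\begin{enumerate}
\item If the initial state lies in $H_3$, the scheme \eqref{eq:NV} with Strang drift steps has error $\mathcal O(n^{-2})$.
\item If it lies in every $H_i$, the symmetrically weighted sequential splitting with Strang drift steps has error $\mathcal O(n^{-2})$. For every $K$, Richardson extrapolation with a drift integrator of order $K$ has error $\mathcal O(n^{-K})$.
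\end{enumerate}
\end{corollary}

\section{Conclusions}
Splitting schemes that keep the drift together retain their full order for all H\"older payoffs, however degenerate the noise is. In HJM models this gives order two for caplets and swaptions with the true money market account, and any order after extrapolation. The class of payoffs is optimal among those defined by a modulus of continuity. We have not determined the exact spatial regularity required: $\alpha(\ell+\frac12)>s+1$ is sufficient and $\alpha\ell\ge s$ is necessary. For Lipschitz payoffs, only the case $\ell=s$ remains open.

\appendix
\section{A result on asymptotic expansions}

The following lemma turns approximate expansions, whose coefficients depend on an auxiliary scale, into a single exact one.

\begin{lemma}\label{lem:matching}
Let $K\ge1$, $M>0$, and let $(e(n))_{n\ge1}$ be a real sequence. Suppose that for each $n$ there is a polynomial $p_n(z)=\sum_{i=0}^Kc_{n,i}z^i$ such that
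\[
 \lvert e(m)-p_n(1/m)\rvert\le Mn\,(m^{-K-1}+n^{-2K-2})\qquad\text{for all multiples $m$ of $n$}.
\]
Then the limits $c_i:=\lim_nc_{n,i}$ exist. With $M':=M+\max_{m\le K+1}|e(m)|$,
\[
 |c_i|\le C_KM',\qquad\Bigl\lvert e(n)-\sum_{i=0}^{K-1}c_in^{-i}\Bigr\rvert\le C_KM'n^{-K}.
\]
\end{lemma}
\begin{proof}
Let $n\le n_1\le2n$. Apply the hypothesis for $n$ and for $n_1$ at $m=jnn_1$, $j=1,\dots,K+1$. It shows that the polynomial $z\mapsto(p_n-p_{n_1})(z/(nn_1))$ is bounded by $C_KMn^{-2K-1}$ at the $K+1$ points $1/j$. By Lagrange interpolation,
\[
 \lvert c_{n,i}-c_{n_1,i}\rvert\le C_KMn^{2i-2K-1}\le C_KMn^{i-K-1}\qquad\text{for $0\le i\le K$}.
\]
Dyadic summation proves that $c_i$ exists and that $\lvert c_{n,i}-c_i\rvert\le C_KMn^{i-K-1}$. The hypothesis for $n=1$ and interpolation give $|c_{1,i}|\le C_KM'$, and hence $|c_i|\le C_KM'$. The hypothesis with $m=n$ now yields the last estimate.
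\end{proof}

\end{document}
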